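\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Toric resolution of plane curves, one blow up at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

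\begin{abstract}
De Felipe, Gonz\'alez P\'erez and Mourtada proved that the minimal embedded
resolution of a reduced plane curve singularity is induced by a single toric
modification, once the plane is reembedded by a generic sequence of maximal
contact curves. We give a short proof of their theorem, in any characteristic.
The resolution is built by blowing up corners and adding curvettas, and each of
these operations changes its affine charts by a monomial substitution. The proof
needs no equations for the reembedded plane, and it shows that the toric
modification need not refine the Gr\"obner fan.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A plane branch can be resolved by a toric modification of the ambient space,
provided that one first adds suitable coordinates. This theorem of Goldin and
Teissier \cite{GT} is the origin of the following problem of Teissier (see
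\cite[Introduction]{FGM}, and \cite[Problem A]{T} for a global form).

\subsubsection*{Question}
Can every reduced equidimensional germ be embedded in an affine space so that its
strict transform by some toric modification is non singular and transversal to
the orbits?

\medskip

For a curve $C$ on a smooth surface germ $S$ one may ask for more, namely that
the strict transform of $S$ be an embedded resolution of $C\subset S$. The
following results are the closest to this paper.

\medskip

- De Felipe, Gonz\'alez P\'erez and Mourtada \cite{FGM} solved this problem over
any algebraically closed field. Their coordinates $x_0,\dots,x_m$ define maximal
contact curves of the minimal embedded resolution of $C$, and they recover this
resolution from the local tropicalization of $S\subset\A^{m+1}$. They compute the
tropicalization by embedding an Eggers-Wall tree in the valuative tree. Then they
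use generating sequences of valuations and standard bases to show that the ideal
of $S$ is Newton non-degenerate, and they apply the resolution theorem for such
ideals \cite{AGS}.

- Cueto, Popescu-Pampu and Stepanov \cite[Corollary 7.11]{CPS} gave a second proof
of the existence of a suitable reembedding, over $\mathbb C$. They deduce it from
the Newton non-degeneracy of splice type surface singularities.

- Tevelev \cite{Te} showed that every embedded resolution of a projective variety
is induced by a toric morphism. Following Luxton and Qu \cite{LQ}, he adds many
general very ample divisors to the exceptional divisor, until an embedding
criterion of Hacking, Keel and Tevelev \cite[\S 2]{HKT} applies. This method does
not allow one to prescribe the coordinates.

- Related toric embeddings were constructed by Lejeune-Jalabert and Reguera
\cite{LR} for sandwiched singularities, and by Mourtada \cite{Mo} for one
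divisorial valuation of the plane.

\medskip

Our purpose is to prove the theorem of \cite{FGM} directly, with the same
coordinates. We use only elementary properties of point blow ups and of toric
varieties. The latter are recalled in Section \ref{sec:toric}.

\medskip

In Section \ref{sec:model} we consider an embedded resolution of a curve
$D=Z(x_0\cdots x_m)$ such that the ends of the dual graph of the total transform
are the branches of $D$. Every such pair is obtained from two transversal smooth
branches by blowing up corners of the total transform and adding curvettas (Lemma
\ref{lem:moves}). Following these two operations, we find that the resolution is
covered by affine charts whose rings are generated, over the ring of $S$, by
Laurent monomials in the $x_i$ (Proposition \ref{prop:charts}). This is the key
step. The same rings define the strict transform of $S$ in a toric variety, so
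the two surfaces coincide (Theorem \ref{th:model}).

\medskip

In Section \ref{sec:main} we take for $D$ a union of maximal contact curves. We
obtain the main theorem of \cite{FGM}, including its assertions on the minimal
resolution and on the local tropicalization (Theorem \ref{th:main}). The fan of
the modification is no longer required to refine the Gr\"obner fan. The initial
ideals computed in \cite{FGM} play no role, and we do not describe them.

\medskip

Several ideas come from earlier work. The statement of Proposition
\ref{prop:charts} is modelled on the conditions of the criterion of \cite{HKT}, as
they are recalled in \cite{Te}. Resolving a plane curve by alternating toric steps
with choices of curvettas is classical (see \cite{LO,GGPb}). Adding a coordinate
so that a blow up becomes toric is the idea of \cite{GT}, and it is used for Cox
rings by Hausen, Keicher and Laface \cite{HKL}. The effect of the new coordinate on
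the fan is a tropical modification in the sense of Mikhalkin \cite{Mi}. Our
contribution is the induction of Section \ref{sec:model}, which verifies those
conditions for the given functions $x_0,\dots,x_m$.

\subsubsection*{Notation}
The field $k$ is algebraically closed, of any characteristic. We set
$R=k[[X,Y]]$ and $S=\Spec R$, with closed point $O$ and function field $K$. A
\emph{branch} is a curve $Z(x)\subset S$ with $x\in R$ irreducible. A \emph{cross}
is a pair of smooth transversal branches. A \emph{model} $\psi\colon W\to S$ is a
finite composition of blow ups of closed points. If $\psi$ is not the identity,
its exceptional curves form a divisor with simple normal crossings, whose dual
graph is a tree. Total transforms are taken reduced, and a curve and its strict
transforms have the same name. The model is an \emph{embedded resolution} of a
curve if the total transform of that curve has simple normal crossings. A
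\emph{curvetta} of an exceptional curve $E$ is a branch whose strict transform is
smooth and meets $E$ transversally, at a point lying on no other exceptional
curve. The order of vanishing along a prime divisor $F$ of $W$ is written $\nu_F$.

%----------------------------------------------------------------------
\section{Toric modifications and strict transforms}\label{sec:toric}

In this section we gather what we need from toric geometry (see \cite{F,CLS}).

\subsection{Regular subdivisions}

All fans are finite and rational. A cone is \emph{regular} if it is spanned by a
part of a basis of the lattice. We use two standard facts. The first one is
\cite[Theorem 11.1.9]{CLS}.

\begin{lemma}\label{lem:reg}
Every fan $\Sigma$ has a regular subdivision which contains all the regular cones
of $\Sigma$.
\end{lemma}

The second one concerns a strictly convex two dimensional cone $\tau$ (see
\cite[Section 2.6]{F}). Let $v_0,\dots,v_{s+1}$ be the primitive vectors of the
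rays of a regular subdivision of $\tau$, listed in order. The pairs
$(v_i,v_{i+1})$ are bases of the same rank two lattice, with the same orientation.
Hence $v_{i-1}+v_{i+1}=b_iv_i$ for $1\le i\le s$, with integers $b_i\ge1$.

\begin{lemma}\label{lem:HJ}
Exactly one regular subdivision of $\tau$ has $b_i\ge2$ for all $i$. Every other
one is obtained from it by repeatedly inserting the sum of two consecutive
vectors. It is called the \emph{minimal} regular subdivision.
\end{lemma}

\begin{proof}
If $b_i=1$, the subdivision remains regular when $v_i$ is deleted. So it is enough
to prove uniqueness. If all $b_i\ge 2$, the part of $\tau$ lying on or beyond the
polygonal line $v_0\cdots v_{s+1}$ is convex. The triangles $0\,v_i\,v_{i+1}$
contain no lattice points except their vertices. Thus the $v_i$ are the lattice
points on the compact edges of the convex hull of the non zero lattice points of
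$\tau$.
\end{proof}

\subsection{The strict transform of the plane}\label{sec:strict}

Let $L_i=Z(x_i)$, for $0\le i\le m$, be distinct branches, and put
$D=\bigcup_iL_i$. Since $R$ is factorial, the group $M\subset K^*$ of Laurent
monomials in $x_0,\dots,x_m$ is free on these elements. We regard it as the
character lattice of the torus of $\A^{m+1}$. The dual lattice is
$N=\Hom(M,\Z)=\Z^{m+1}$, with canonical basis $e_0,\dots,e_m$.

The $x_i$ define a morphism $S\to\A^{m+1}$, and $S\setminus D$ is the preimage of
the torus. If they generate the maximal ideal of $R$, this morphism embeds $S$ in
the formal neighbourhood of the origin.

A fan $\Sigma$ with support $\R^{m+1}_{\ge0}$ defines a proper birational toric
morphism $\pi_\Sigma\colon X_\Sigma\to\A^{m+1}$. The \emph{strict transform}
$S_\Sigma$ of $S$ is the reduced closure of $S\setminus D$ in
$S\times_{\A^{m+1}}X_\Sigma$. It is integral and proper over $S$, with function
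field $K$. For $\sigma\in\Sigma$, let $S_\sigma\subset S_\Sigma$ be the preimage of
the affine chart $X_\sigma$. It is the closure of the generic point of $S$ in the
affine scheme $S\times_{\A^{m+1}}X_\sigma$, so its ring is the image in $K$ of the
ring of that scheme. In other words,
\begin{equation}\label{eq:strict}
S_\sigma=\Spec\bigl(\text{the $R$-subalgebra of $K$ generated by }
\check\sigma\cap M\bigr).
\end{equation}
In particular, $S_\sigma$ does not depend on the other cones of $\Sigma$.

A non singular closed subscheme $Z\subset S_\Sigma$ is \emph{transversal to the
orbits} if it maps to the smooth locus of $X_\Sigma$ and if, at each point of $Z$,
the equations of the invariant prime divisors through that point restrict to a
part of a regular system of parameters of $Z$.

%----------------------------------------------------------------------
\section{Realizing a model with one toric morphism}\label{sec:model}

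In this section we show that a condition on the dual graph makes a model equal to
a strict transform $S_\Sigma$. We keep the notation of Section \ref{sec:strict}.

\subsection{Admissible pairs}

\begin{definition}\label{def:adm}
Let $\psi\colon W\to S$ be a model and let $B$ be the total transform of $D$. The
pair $(\psi,D)$ is \emph{admissible} if $m\ge1$, the divisor $B$ has simple normal
crossings, and every exceptional curve meets at least two other components of $B$.
A \emph{corner} is a point common to two components of $B$.
\end{definition}

If $\psi$ is the identity, admissibility means that $D$ is a cross. Otherwise each
$L_i$ meets exactly one other component of $B$, which is exceptional. In both
cases the dual graph of $B$ is a tree whose ends are $L_0,\dots,L_m$. In
particular, two components of $B$ have at most one common point.

The following two operations transform an admissible pair into another one.
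\begin{enumerate}[label=(\Roman*)]
\item Blow up a corner, and keep $D$.
\item Keep $\psi$, and add to $D$ a curvetta $L$ of an exceptional curve $E$, such
that the point $E\cap L$ is not already a corner.
\end{enumerate}

\begin{lemma}\label{lem:moves}
Up to the numbering of the branches, every admissible pair is obtained from a
cross on $S$ by finitely many operations \textup{(I)} and \textup{(II)}. In
particular, two of the $x_i$ generate the maximal ideal of $R$.
\end{lemma}

\begin{proof}
We use induction on the number of components of $B$. We may assume that $\psi$ is
not the identity. Let $E$ be the exceptional curve of its last blow up, and let $q$
be the center of that blow up.

Suppose that $E$ meets exactly two other components $F$ and $G$ of $B$. Before the
last blow up, $F$ and $G$ are the only components through $q$. Their
multiplicities at $q$ are $F\cdot E=G\cdot E=1$. Their tangents at $q$ are
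distinct, because they meet $E$ at distinct points. So omitting the last blow up
gives an admissible pair with a corner at $q$, and $(\psi,D)$ comes from it by (I).

Suppose that $E$ meets at least three other components. At most two exceptional
curves pass through $q$, so one of these components is a branch $L_i$. Remove it
from $D$. Every exceptional curve still has at least two neighbours. The new dual
graph is a tree, with at least two ends, so at least two branches remain. The new
pair is admissible, and $(\psi,D)$ comes from it by (II).
\end{proof}

\subsection{Monomial charts}

\begin{notation}
Let $(\psi,D)$ be admissible. For a corner $p=F\cap G$, let $W_p\subset W$ be the
complement of all the components of $B$ other than $F$ and $G$. Every component
contains a corner, so the open sets $W_p$ cover $W$.
\end{notation}

\begin{proposition}\label{prop:charts}
For every corner $p=F\cap G$ of an admissible pair there is a basis
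$(u,v,z_2,\dots,z_m)$ of $M$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W_p$ is affine, with ring $R[u,v,z_2^{\pm1},\dots,z_m^{\pm1}]\subset K$;
\item on $W_p$ one has $\dv(u)=F$ and $\dv(v)=G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a cross on $S$ take $(u,v)=(x_0,x_1)$. By Lemma \ref{lem:moves} it remains to
check that (I) and (II) preserve the statement. Primes refer to the new pair, and
$z$ stands for $(z_2,\dots,z_m)$.

\smallskip
$\bullet$ \textbf{Operation (I).} Blow up $p=F\cap G$, and call $E$ the new curve.
If $q$ is another corner then $p\notin W_q$, so the chart and the basis at $q$ are
unchanged. By (b), the ideal of $p$ in $W_p$ is $(u,v)$. The blow up of $W_p$ has
therefore two charts, with rings
\[
R[u,\,v/u,\,z^{\pm1}]\qquad\text{and}\qquad R[u/v,\,v,\,z^{\pm1}].
\]
The first chart is the complement of $F$ in the preimage of $W_p$, that is,
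$W'_{E\cap G}$. On it $\dv(u)=E$ and $\dv(v/u)=G$, and $(u,v/u,z)$ is a basis of
$M$. Symmetrically, the second chart settles the case of the corner $F\cap E$.

\smallskip
$\bullet$ \textbf{Operation (II).} Add the curvetta $L=Z(x)$ of $E$, so that
$M'=M\times x^{\Z}$. Given an old corner $p=F\cap G$, with basis $(u,v,z)$, put
\[
y=x\,u^{-\nu_F(x)}\,v^{-\nu_G(x)}.
\]
Then $(u,v,z,y)$ is a basis of $M'$. On $W_p$ the divisor of $x$ is
$L+\nu_F(x)F+\nu_G(x)G$, hence that of $y$ is $L$. As $W_p$ is normal, $y$ belongs
to its ring $R[u,v,z^{\pm1}]$. Inverting $y$ gives
\[
W'_p=W_p\setminus L=\Spec R[u,\,v,\,z^{\pm1},\,y^{\pm1}].
\]
For the new corner $q=E\cap L$, choose an old corner $p=E\cap G$ and use the same
notation with $F=E$. Inverting $v$ instead of $y$ gives
\[
W'_q=W_p\setminus G=\Spec R[u,\,y,\,z^{\pm1},\,v^{\pm1}],
\]
and on this open set $\dv(u)=E$ and $\dv(y)=L$.
\end{proof}

\subsection{The fan of an admissible pair}

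\begin{notation}\label{not:fan}
For a component $F$ of $B$ and a corner $p=F\cap G$, set
\[
w_F=(\nu_F(x_0),\dots,\nu_F(x_m))\in N,\qquad
\rho_F=\R_{\ge0}\,w_F,\qquad \sigma_p=\rho_F+\rho_G .
\]
Thus $w_F$ is the restriction of $\nu_F$ to $M$, and $w_{L_i}=e_i$. We write
$\cT(\psi,D)$ for the set formed by the cones $\sigma_p$ and their faces.
\end{notation}

By Proposition \ref{prop:charts}, $w_F$ and $w_G$ are the first two vectors of the
basis of $N$ dual to $(u,v,z)$. Hence $\sigma_p$ is a regular cone of dimension
two, and the semigroup $\check\sigma_p\cap M$ is generated by $u,v,z^{\pm1}$.
Comparing (a) with \eqref{eq:strict}, we get
\begin{equation}\label{eq:key}
W_p=S_{\sigma_p}.
\end{equation}

\begin{proposition}\label{prop:fan}
If $(\psi,D)$ is admissible, then the rays $\rho_F$ are pairwise distinct, and
$\cT(\psi,D)$ is contained in a regular fan $\Sigma$ with support
$\R^{m+1}_{\ge0}$. In particular, $\cT(\psi,D)$ is a fan whose projectivization is
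the dual graph of $B$.
\end{proposition}

\begin{proof}
For a cross on $S$ take the faces of $\R^2_{\ge0}$. We follow again the two
operations.

In case (I) we have $w_E=w_F+w_G$. The star subdivision of $\Sigma$ at this vector
is regular. It replaces $\sigma_p$ by the cones of the two new corners, which
share the new ray $\rho_E$, and it keeps the cones of the other corners.

In case (II) the new vectors are $w'_F=(w_F,\nu_F(x))$ and $w'_L=(0,1)$, and they
span distinct rays. Let $h\colon\R^{m+1}_{\ge0}\to\R_{\ge0}$ be the function which
is linear on each cone of $\Sigma$, takes the value $\nu_F(x)$ at each $w_F$, and
vanishes on the remaining rays. Cut the cones $\sigma\times\R_{\ge0}$, for
$\sigma\in\Sigma$, along the graph of $h$. The pieces and their faces form a fan
with support $\R^{m+2}_{\ge0}$. For an old corner $p$, this fan contains
$\sigma'_p$, which is the graph of $h$ over $\sigma_p$. It also contains
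$\sigma'_{E\cap L}=\{(w,t)\mid w\in\rho_E,\ t\ge h(w)\}$. These cones are regular,
so we conclude by Lemma \ref{lem:reg}.
\end{proof}

\begin{theorem}\label{th:model}
Let $(\psi,D)$ be admissible, and let $\Sigma$ be any fan with support
$\R^{m+1}_{\ge0}$ which contains $\cT(\psi,D)$. Then $S_\Sigma\to S$ is isomorphic
to $\psi\colon W\to S$, and $S_\Sigma$ is transversal to the orbits. Each component
$F$ of $B$ is the closure of the intersection of $S_\Sigma$ with the orbit
$O(\rho_F)$.
\end{theorem}

\begin{proof}
The schemes $W$ and $S_\Sigma$ are integral and separated over $S$, and all the
isomorphisms \eqref{eq:key} induce the identity of $K$. Hence they glue, and so do
their inverses. This identifies $W$ with the open subset $\bigcup_pS_{\sigma_p}$ of
$S_\Sigma$. That subset is also closed, since $W$ is proper over $S$, so it is the
whole of $S_\Sigma$.

The chart $X_{\sigma_p}\simeq\A^2\times\mathbb G_{\mathrm m}^{m-1}$ is smooth. The
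equations of its two invariant prime divisors restrict to $u$ and $v$ on $W_p$. The
remaining assertions now follow from Proposition \ref{prop:charts}(b), since $F$
and $G$ are smooth and transversal.
\end{proof}

A \emph{semivaluation} of $R$ is a map $\nu\colon R\to[0,\infty]$ with
$\nu(fg)=\nu(f)+\nu(g)$, $\nu(f+g)\ge\min(\nu(f),\nu(g))$, $\nu(0)=\infty$ and
$\nu(k^*)=0$. The \emph{finite local tropicalization} $\Trop(S,D)$ is the set of
vectors $(\nu(x_0),\dots,\nu(x_m))$, where $\nu$ is a semivaluation which is finite
on all the $x_i$ (see \cite{PS}).

\begin{corollary}\label{cor:trop}
If $(\psi,D)$ is admissible, then $\Trop(S,D)$ is the support of $\cT(\psi,D)$.
\end{corollary}

\begin{proof}
The completed local ring of $W$ at $p=F\cap G$ is $k[[u,v]]$. Its monomial
valuation with weights $a,b\ge0$ gives the vector $aw_F+bw_G$. So
$\sigma_p\subset\Trop(S,D)$.

Conversely, a semivaluation $\nu$ which is finite on the $x_i$ defines a valuation
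ring $V$ in the residue field of the point $\nu^{-1}(\infty)$ of $S\setminus D$. By
the valuative criterion of properness, $\Spec V\to S$ lifts to $W$. As $V$ is
local, the lift factors through some $W_p$. Then $u,v,z^{\pm1}$ have non negative
values, which means that the vector of $\nu$ lies in $\sigma_p$.
\end{proof}

%----------------------------------------------------------------------
\section{Maximal contact curves and embedded resolution}\label{sec:main}

In this section $C=\bigcup_{j=1}^rC_j$ is a reduced curve on $S$ with branches
$C_j$, and $\psi_C\colon W\to S$ is its minimal embedded resolution. We agree that
$O$ is always blown up. This convention matters only if $C$ is smooth or a cross.

\subsection{The fan defined by the maximal contact curves}

The following notions are those of \cite[Section 2.1]{FGM}.

\begin{definition}
A \emph{sequence of maximal contact curves} $L_0,\dots,L_m$ of $\psi_C$ consists of
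one curvetta for each end of the dual graph of the exceptional divisor. If $\psi_C$
is a single blow up, it consists of a cross. The sequence is \emph{generic} for $C$
if no $L_i$ meets $C$ on $W$.
\end{definition}

Fix a generic sequence, with arbitrary defining functions $x_i$, and put
$D=\bigcup_iL_i$. The definition shows at once that $(\psi_C,D)$ is admissible. By
genericity, $\psi_C$ is an embedded resolution of $C\cup D$, and $C_j$ meets $B$ at
a point of an exceptional curve $E_j$ which is not a corner. Near this point $x_i$
is a unit times the power $\nu_{E_j}(x_i)$ of an equation of $E_j$. So the
\emph{order vector} $((L_0\cdot C_j),\dots,(L_m\cdot C_j))$, formed by the
intersection multiplicities at $O$, is equal to $w_{E_j}$. We call $\rho_j$ the ray
that it spans.

A component of $B$ is \emph{marked} if it is some $L_i$, or some $E_j$, or if it
meets at least three other components of $B$.

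\begin{proposition}\label{prop:T}
Among the fans with support $\Trop(S,D)$ which contain $\rho_1,\dots,\rho_r$ there
is a coarsest one, $\cT$. Its rays are the $\rho_F$ with $F$ marked. Its minimal
regular subdivision $\cT^{min}_{reg}$ is $\cT(\psi_C,D)$. Each of its regular
subdivisions is of the form $\cT(\psi,D)$, where $\psi$ is obtained from $\psi_C$
by operations \textup{(I)}.
\end{proposition}

\begin{proof}
An unmarked component is exceptional and has two neighbours. So the marked vertices
cut the dual graph of $B$ into chains $F_0,\dots,F_{s+1}$ in which only $F_0$ and
$F_{s+1}$ are marked. For $1\le i\le s$, the principal divisors
$\dv(x_l)=\sum_F\nu_F(x_l)F$ have degree zero on the projective curve $F_i$. This
reads
\begin{equation}\label{eq:balance}
w_{F_{i-1}}+w_{F_{i+1}}=b_i\,w_{F_i},\qquad\text{where } b_i=-F_i^2\ge 1.
\end{equation}
Suppose that $b_i=1$. Then no point of $F_i$ has been blown up, and we may reorder
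the blow ups so that $F_i$ is created last. It meets exactly two other components
of the total transform of $C\cup D$. As in the proof of Lemma \ref{lem:moves}, the
model which precedes the last blow up is already an embedded resolution of
$C\cup D$. That model is not $S$, since $C\cup D$ has at least three branches. This
contradicts the minimality of $\psi_C$. Hence $b_i\ge2$.

By \eqref{eq:balance}, the vectors $w_{F_0},\dots,w_{F_{s+1}}$ of
$\R^{m+1}_{\ge0}$ lie in a plane and turn always in the same direction. So the
cones of the corners of the chain form a regular subdivision of
$\tau=\rho_{F_0}+\rho_{F_{s+1}}$. It is the minimal one, by Lemma \ref{lem:HJ}.

By Proposition \ref{prop:fan} and Corollary \ref{cor:trop}, the cones $\tau$ and
their faces form a fan $\cT$ with support $\Trop(S,D)$. Any fan with this support
divides the projectivized tree into segments, so its rays include the ends and the
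ramification points of the tree. If they also include the $\rho_j$, the fan refines
$\cT$.

Finally, inserting the vector $w_F+w_G$ in the fan of an admissible pair gives the
fan of the pair obtained by blowing up $F\cap G$. So the last assertion follows
from Lemma \ref{lem:HJ}.
\end{proof}

\subsection{The embedded resolutions induced by toric morphisms}

We can now prove the theorem of de Felipe, Gonz\'alez P\'erez and Mourtada.

\begin{theorem}\label{th:main}
Let $C$ be a reduced plane curve singularity. Let $x_0,\dots,x_m$ define a sequence
of maximal contact curves of $\psi_C$ which is generic for $C$. Then these functions
embed $S$ in $(\A^{m+1},0)$, and the following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The finite local tropicalization of $S$ is the support of $\cT$. The map
$F\mapsto\rho_F$ identifies the dual graph of the total transform of $D$ by $\psi_C$
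with the projectivization of $\cT^{min}_{reg}$, and sends $L_i$ to $\R_{\ge0}e_i$.
\item Let $\Sigma$ be a fan with support $\R^{m+1}_{\ge0}$ which contains a regular
subdivision $\cT_{reg}$ of $\cT$. Then $S_\Sigma$ is non singular and transversal to
the orbits, and $S_\Sigma\to S$ is an embedded resolution of $C$. For every
$\cT_{reg}$ there is a regular fan $\Sigma$ of this kind.
\item This resolution is the minimal one if and only if
$\cT_{reg}=\cT^{min}_{reg}$. In that case each exceptional curve $E$ of $\psi_C$ is
the closure of $S_\Sigma\cap O(\rho_E)$.
\item Let $\Sigma$ be any fan with support $\R^{m+1}_{\ge0}$ which contains the rays
$\rho_1,\dots,\rho_r$. Then the strict transform of $C$ by $\pi_\Sigma$ is non
singular and transversal to the orbits.
\end{enumerate}
\end{theorem}

\begin{proof}
The $x_i$ generate the maximal ideal by Lemma \ref{lem:moves}. Assertion (1) follows
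from Propositions \ref{prop:fan} and \ref{prop:T}.

By Proposition \ref{prop:T}, we have $\cT_{reg}=\cT(\psi,D)$ for an admissible pair
$(\psi,D)$ obtained from $(\psi_C,D)$ by blowing up corners. The model $\psi$ is an
embedded resolution of $C$. It equals $\psi_C$ exactly when
$\cT_{reg}=\cT^{min}_{reg}$, since each blow up adds a ray. Theorem \ref{th:model}
and Proposition \ref{prop:fan}, applied to $(\psi,D)$, give (2) and (3).

For (4), note that the generic point of each $C_j$ maps to the torus. Choose a
corner $p=E_j\cap G$ of $(\psi_C,D)$, with basis $(u,v,z)$. Inverting $v$ in
\eqref{eq:key} shows that the open subset $S_{\rho_j}$ of $S_\Sigma$ is
$W_p\setminus G$. It contains the strict transforms by $\psi_C$ of all the branches
of $C$ which meet $E_j$. These curves are proper over $S$, hence closed in
$S_\Sigma$, so they are also the strict transforms by $\pi_\Sigma$. They are non
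singular and pairwise disjoint, and the equation $u$ of $O(\rho_j)$ restricts to a
uniformizer on each of them. Finally, if $E_l\ne E_j$ then $\rho_l\ne\rho_j$, so the
closed points of $C_l$ and $C_j$ lie in different orbits.
\end{proof}

\begin{remark}
Let us compare the statement with those of \cite{FGM}. There the fan $\cT$ is
described by means of the Eggers-Wall tree of $D$, subdivided at the marked points
of the Eggers-Wall tree of $C\cup D$. Under the usual dictionary between Eggers-Wall
trees, dual graphs and valuations \cite{GGPa,GGPb}, this tree is the dual graph of
$B$ and these points are our marked components. So the two fans are the same. The
dictionary serves only to translate the statement, and no proof above depends on it.

Assertion (2) contains the resolution theorem of \cite[Section 3.3]{FGM}, where
$\Sigma$ is also assumed to be regular and to refine the Gr\"obner fan of the ideal
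of $S$. Assertion (3) contains the theorem of \cite[Section 3.4]{FGM}. Assertion (1)
is the description of the tropicalization in \cite[Sections 3.1 and 3.4]{FGM}, and
(4) contains the theorem of \cite[Section 2.2]{FGM}.
\end{remark}

\begin{example}
Take the curve $C=Z\bigl((Y^2-X^3-X^4)(Y^2-X^3-X^5)\bigr)$, which is also studied in
\cite{FGM}, with $x_0=X$, $x_1=Y$ and $x_2=Y^2-X^3+aX^4$, where $a\neq0,-1$.
Starting from the cross $(L_0,L_1)$, three operations (I) create the vectors
$(1,1)$, $(1,2)$ and $(2,3)$. Adding $L_2$ by (II) turns them into $(1,1,2)$,
$(1,2,3)$ and $(2,3,6)$. Two more operations (I) create $(2,3,7)$ and $(2,3,8)$, and
we reach $\psi_C$. The rays of $\cT$ are spanned by $e_0$, $e_1$, $e_2$, $(2,3,6)$
and $(2,3,8)$. At the corner where the last exceptional curve meets $L_2$, the proof
of Proposition \ref{prop:charts} gives the basis
\[
u=x_1/x_0,\qquad v=x_0^2x_2/x_1^4,\qquad z_2=x_0^3/x_1^2 .
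\]
The two branches of $C$ meet the curve $u=0$ at the points $v=a+1$ and $v=a$.
\end{example}

\begin{remark}
For a reduced curve $C=\bigcup_{j=1}^rC_j\subset(\A^n,0)$, the question of the
introduction is answered in \cite[Section 1]{FGM} by a separate argument, which does
not control the strict transform of $\A^n$. One finds coordinates for which the
order vectors of the branches are primitive and distinct. In a regular fan
containing their rays, the branches then lift to distinct orbits of codimension one,
and the equation of each orbit has order one on its branch.

Such coordinates can be chosen quickly. For some $c\ge1$, the local ring of $C$
contains the ideal $\prod_jt_j^c\,k[[t_j]]$ of its normalization $\prod_jk[[t_j]]$.
Take $n$ linear coordinates which vanish on no branch, and add the two functions
$(t_j^{c+j})_j$ and $(t_j^{c+j+1})_j$. The order vector of $C_j$ ends with
$(c+j,\,c+j+1)$, so these vectors are primitive and distinct.
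\end{remark}

\begin{thebibliography}{GGP20}

\bibitem[AGS]{AGS}
F.~Aroca, M.~G\'omez-Morales and K.~Shabbir, \emph{Torical modification of Newton
non-degenerate ideals}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.
\textbf{107} (2013), 221--239.

\bibitem[CLS]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124,
Amer. Math. Soc., 2011.

\bibitem[CPS]{CPS}
M.~A.~Cueto, P.~Popescu-Pampu and D.~Stepanov, \emph{Local tropicalizations of
splice type surface singularities}, with an appendix by J.~Wahl, Math. Ann.
\textbf{390} (2024); arXiv:2108.05912.

\bibitem[FGM]{FGM}
A.~B.~de Felipe, P.~D.~Gonz\'alez P\'erez and H.~Mourtada, \emph{Resolving
singularities of curves with one toric morphism}, Math. Ann. \textbf{387} (2023);
arXiv:2110.11276.

\bibitem[Ful]{F}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131,
Princeton Univ. Press, 1993.

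\bibitem[GGP19]{GGPa}
E.~R.~Garc\'ia Barroso, P.~D.~Gonz\'alez P\'erez and P.~Popescu-Pampu, \emph{The
valuative tree is the projective limit of Eggers-Wall trees}, Rev. R. Acad. Cienc.
Exactas F\'is. Nat. Ser. A Mat. \textbf{113} (2019), 4051--4105.

\bibitem[GGP20]{GGPb}
E.~R.~Garc\'ia Barroso, P.~D.~Gonz\'alez P\'erez and P.~Popescu-Pampu, \emph{The
combinatorics of plane curve singularities. How Newton polygons blossom into
lotuses}, Handbook of geometry and topology of singularities I, Springer, 2020;
arXiv:1909.06974.

\bibitem[GT]{GT}
R.~Goldin and B.~Teissier, \emph{Resolving singularities of plane analytic branches
with one toric morphism}, Resolution of singularities (Obergurgl, 1997), Progr. Math.
181, Birkh\"auser, 2000, 315--340.

\bibitem[HKT]{HKT}
P.~Hacking, S.~Keel and J.~Tevelev, \emph{Stable pair, tropical, and log canonical
compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math.
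\textbf{178} (2009), 173--227.

\bibitem[HKL]{HKL}
J.~Hausen, S.~Keicher and A.~Laface, \emph{Computing Cox rings}, Math. Comp.
\textbf{85} (2016); arXiv:1305.4343.

\bibitem[LO]{LO}
L\^e D.~T. and M.~Oka, \emph{On resolution complexity of plane curves}, Kodai Math.
J. \textbf{18} (1995), 1--36.

\bibitem[LR]{LR}
M.~Lejeune-Jalabert and A.~Reguera, \emph{Arcs and wedges on sandwiched surface
singularities}, Amer. J. Math. \textbf{121} (1999), 1191--1213.

\bibitem[LQ]{LQ}
M.~Luxton and Z.~Qu, \emph{Some results on tropical compactifications}, Trans. Amer.
Math. Soc. \textbf{363} (2011); arXiv:0902.2009.

\bibitem[Mik]{Mi}
G.~Mikhalkin, \emph{Tropical geometry and its applications}, International Congress
of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 827--852.

\bibitem[Mou]{Mo}
H.~Mourtada, \emph{Jet schemes and generating sequences of divisorial valuations in
dimension two}, Michigan Math. J. \textbf{66} (2017); arXiv:1511.03907.

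\bibitem[PS]{PS}
P.~Popescu-Pampu and D.~Stepanov, \emph{Local tropicalization}, Algebraic and
combinatorial aspects of tropical geometry, Contemp. Math. 589, Amer. Math. Soc.,
2013, 253--316.

\bibitem[Tei]{T}
B.~Teissier, \emph{Some ideas in need of clarification in resolution of
singularities and the geometry of discriminants}, arXiv:2311.12456.

\bibitem[Tev]{Te}
J.~Tevelev, \emph{On a question of B.~Teissier}, Collect. Math. \textbf{65} (2014);
arXiv:1208.3173.

\end{thebibliography}

\end{document}
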